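\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{url,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\prob}{\operatorname{Prob}}
\newcommand{\frob}{\mathrm{F}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dd}{\,\mathrm{d}}

\numberwithin{equation}{section}

\begin{document}

\title[The tail of the Frobenius number]{The tail of the Frobenius number\\ in its whole range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the probability that the normalized Frobenius number of a random primitive vector in $[1,T]^n$ is at least $D$. It is uniform in $T$ and $D$, neither of its two error terms can be lowered, and it yields the asymptotics of all positive moments.
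\end{abstract}

\maketitle

\section{Introduction}
Let $n\geq 3$ and let $a\in\Z^n_{>0}$ be primitive, that is, $\gcd(a_1,\dots,a_n)=1$. Its {\em Frobenius number} is
\begin{equation*}
 \frob(a)=\max\left(\Z\setminus\{\langle a,z\rangle : z\in\Z^n_{\geq 0}\}\right).
\end{equation*}
For background we refer to \cite{RA}. If $a_1\leq\dots\leq a_n$, then a bound of Schur (see \cite{Brauer}) gives
\begin{equation}
 \frob(a)<a_1\,a_n,
\label{eq:schur}
\end{equation}
whereas $\frob(a)+|a|_1$ is always at least a constant multiple of $(a_1\cdots a_n)^{1/(n-1)}$, see \cite{AG}. Arnold \cite{Arnold} asked for the size of $\frob(a)$ for a typical vector. To make this precise, one equips
\begin{equation*}
 G(T)=\{a\in\Z^n_{>0}:\gcd(a)=1,\ |a|_\infty\leq T\}
\end{equation*}
with the uniform distribution and studies the random variable
\begin{equation*}
 X_T(a)=\frac{\frob(a)}{(a_1\cdots a_n)^{1/(n-1)}}.
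\end{equation*}
By \eqref{eq:schur} we have $X_T<T^{(n-2)/(n-1)}$. Throughout, implied constants depend only on $n$.

Following work of Bourgain and Sinai \cite{BS} and of Aliev and Henk \cite{AH}, it was shown by Aliev, Henk and Hinrichs \cite[Theorem 1]{AHH} that, uniformly in $T$,
\begin{equation}
 \prob(X_T\geq D)\ll D^{-2\frac{n-1}{n+1}}
\label{eq:ahh}
\end{equation}
(up to an $\epsilon$ in the exponent, as pointed out in \cite{Str}). For fixed $D$, Marklof \cite{Marklof} proved that
\begin{equation}
 \lim_{T\to\infty}\prob(X_T\geq D)=\Psi(D)
\label{eq:marklof}
\end{equation}
with a continuous non-increasing function $\Psi$. Li \cite{Li} gave a rate of convergence and the bound $\Psi(D)\ll D^{-(n-1)}$. Str\"ombergsson \cite[Theorem 2]{Str} then found that
\begin{equation}
 \Psi(D)-\frac{n}{2\zeta(n-1)}\,D^{-(n-1)}\asymp D^{-n-\frac{1}{n-2}}\qquad\text{for large }D,
\label{eq:strom}
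\end{equation}
and he posed the problem of estimating $\prob(X_T\geq D)$ from above and below when both $T$ and $D$ are large. He improved the right hand side of \eqref{eq:ahh} to $D^{-(n-1)/2}(\log(D+2))^{(n-3)/2}$ \cite[Corollary 1]{Str}. He also obtained the bound $D^{-(n-1)}$ for domains that stay away from the coordinate hyperplanes, and conjectured it in general. For $n=3$ and $T\gg D^{22+\epsilon}$ this bound follows from work of Ustinov \cite{Ustinov}, see \cite{Str}.

In this paper we determine the probability itself, up to an error of the size seen in \eqref{eq:strom} and a second error which vanishes as $T\to\infty$. The answer involves a function of the ratio
\begin{equation*}
 \lambda=D\big/T^{\frac{n-2}{n-1}},
\end{equation*}
which we now define. By a {\em plane} we mean a two-dimensional linear subspace $E\subset\R^n$ that is spanned by integral vectors and meets $\R^n_{>0}$. Let $u,v$ be a basis of the lattice $E\cap\Z^n$, let $p_{ij}=u_iv_j-u_jv_i$, and let $\area_E$ be the Lebesgue measure on $E$ for which this lattice has determinant $1$. For $x\in E\cap\R^n_{>0}$ we set
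\begin{equation*}
 W_E(x)=\min_{p_{ij}\neq0}\frac{x_i\,x_j}{|p_{ij}|},\qquad
 Y_E(x)=\frac{W_E(x)}{(x_1\cdots x_n)^{1/(n-1)}},
\end{equation*}
and for $\lambda>0$ we put
\begin{equation}
 \Theta(\lambda)=\frac{\zeta(n)}{\zeta(2)}\,\lambda^{n-1}\sum_{E}\area_E\{x\in E\cap(0,1]^n: Y_E(x)\geq\lambda\}.
\label{eq:theta}
\end{equation}
The sum runs over all planes. For each $\lambda$ it has only finitely many non-zero terms, and each term is the area of a convex set. Our main result is
\begin{theorem}
Let $n\geq3$, $T\geq2$ and $D\geq1$. Then
\begin{equation*}
 \prob(X_T\geq D)=\frac{\Theta(\lambda)}{D^{n-1}}
 +O\left(D^{-n-\frac1{n-2}}+D^{-n}\,T^{-\frac1{n-1}}\log T\right).
\end{equation*}
\label{thm:main}
\end{theorem}
The first error term is sharp by \eqref{eq:strom}. The second one is attained, including the logarithm, for certain $D\sim T^{(n-2)/(n-1)}$, where it dominates the first (Proposition \ref{prop:sharp}). The main term is described by
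\begin{theorem}
The function $\Theta$ is continuous and vanishes on $[1,\infty)$. For $0<\lambda<1$ we have $\Theta(\lambda)\gg1-\lambda$ and
\begin{equation*}
 \Theta(\lambda)=\Theta(0)+O\left(\lambda^{\frac1{2n-3}}\log\frac2\lambda\right),
 \qquad\text{where }\ \Theta(0):=\frac{n}{2\zeta(n-1)}.
\end{equation*}
\label{thm:profile}
\end{theorem}
We do not claim that the exponent $1/(2n-3)$ is optimal. Since $\Theta$ is bounded, Theorem \ref{thm:main} contains the upper bound conjectured in \cite{Str}. Together with \eqref{eq:marklof} it gives an asymptotic equivalent on the whole range of $X_T$, apart from a window of relative length about $(\log T)/T$ at its upper end.
\begin{corollary}
Let $\omega(T)\to\infty$. Then, as $T\to\infty$,
\begin{equation*}
 \prob(X_T\geq D)=(1+o(1))\,\Psi(D)\,\frac{\Theta(\lambda)}{\Theta(0)}
\end{equation*}
uniformly for all $D>0$ with $\lambda\leq1-\omega(T)(\log T)/T$. In particular, $\prob(X_T\geq D)\sim\frac{n}{2\zeta(n-1)}D^{-(n-1)}$ whenever $D\to\infty$ and $D=o(T^{\frac{n-2}{n-1}})$.
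\label{cor:uniform}
\end{corollary}
The mean of $X_T$ was bounded in \cite{AHH}, and \cite[Corollary 2]{Str} gives convergence of the integral moments of order at most $n/2-1$. We obtain all positive moments, with a transition at the order $n-1$.
\begin{corollary}
There is a constant $\gamma_n$ such that, for fixed $p>0$ and $T\to\infty$,
\begin{equation*}
 \mathbb{E}(|X_T|^p)=
 \begin{cases}
 p\int_0^\infty D^{p-1}\Psi(D)\dd D+o(1), & p<n-1,\\[1ex]
 \frac{n(n-2)}{2\zeta(n-1)}\,\log T+\gamma_n+o(1), & p=n-1,\\[1ex]
 \left(p\int_0^1\lambda^{p-n}\,\Theta(\lambda)\dd\lambda+o(1)\right)T^{\frac{(p-n+1)(n-2)}{n-1}}, & p>n-1.
 \end{cases}
\end{equation*}
\label{cor:moments}
\end{corollary}
For example, for $n=3$ the variance of $X_T$ is $(9/\pi^2)\log T+O(1)$.

The idea of the proof is that a vector $a$ with a large Frobenius number usually lies in exactly one plane $E$ with large $W_E(a)$, and that $\frob(a)$ is then close to $W_E(a)$. Section 2 gives the underlying inequalities. They rest on Kannan's formula \cite{Kannan} and on slicing a lattice into hyperplanes, as in \cite{KL} and in the proof of \eqref{eq:strom} in \cite[Section 2]{Str}. Section 3 contains the main estimate, a weighted count of planes. It takes over the role that Schmidt's results on sublattices \cite{Schmidt} play in \cite{AH,Str}, and it remains effective when the $a_i$ have very different sizes. Theorem \ref{thm:profile} is proved in Section 4, and Theorem \ref{thm:main} and its corollaries in Section 5.

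\section{Frobenius numbers and planes}
From now on we write
\begin{equation*}
 d=n-1,\qquad \ell=n-2,\qquad N(x)=(x_1\cdots x_n)^{1/d},
\end{equation*}
and $e_1,\dots,e_n$ are the unit vectors. The function $Y_E=W_E/N$ is homogeneous of degree $\ell/d$.

We need two standard facts. The first is the flatness theorem (see \cite{KL}): if $K\subset\R^k$ is a convex body and $L$ is a lattice, then the covering radius of $K$ with respect to $L$, multiplied by the least width $\max_K\langle y,\cdot\rangle-\min_K\langle y,\cdot\rangle$ over non-zero $y$ in the dual lattice, is bounded in terms of $k$.

For the second, let $L$ be a lattice of determinant $1$ in a normed space of dimension $k$, $2\leq k\leq n$, with no non-zero vector shorter than $\nu$. Let $K$ be a convex subset of the ball of radius $r\geq\nu$ about the origin. Then
\begin{align}
 \#(K\cap L)&=\vol K+O\big((r/\nu)^{k-1}\big),\label{eq:count}\\
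 \#\{y\in K\cap L: y\text{ primitive}\}&=\frac{\vol K}{\zeta(k)}+O\big((r/\nu)^{k-1}\log(2r/\nu)\big).\label{eq:countprim}
\end{align}
Indeed, the coordinates of the points of $K$ in a reduced basis of $L$ are $O(r/\nu)$. So \eqref{eq:count} follows from Davenport's lemma \cite{Davenport}, and \eqref{eq:countprim} by M\"obius inversion over the divisors up to $r/\nu$.

\begin{lemma}
Let $E$ be a plane.
\begin{enumerate}
\item[(i)] For $\lambda>0$, the subsets $\{Y_E\geq\lambda\}$ and $\{Y_E>\lambda\}$ of $E\cap\R^n_{>0}$ are convex.
\item[(ii)] $Y_E(x)\leq|x|_\infty^{\ell/d}$.
\item[(iii)] If $e_k\in E$, then $E\cap\Z^n$ has a basis $e_k,b$ with $b_k=0$ and $b_j>0$ for $j\neq k$, and $Y_E(x)^d=x_k^\ell/\prod_{j\neq k}b_j$.
\end{enumerate}
\label{lem:Y}
\end{lemma}
\begin{proof}
(i) The cone $E\cap\R^n_{\geq0}$ has two boundary rays. Some coordinate $x_i$ vanishes on the first and some $x_j$ on the second, and no coordinate vanishes on both. Hence on $E$ we have $x_k=\alpha_kx_i+\beta_kx_j$ with $\alpha_k,\beta_k\geq0$ for all $k$. It follows that $p_{km}=(\alpha_k\beta_m-\alpha_m\beta_k)p_{ij}$ and $x_kx_m\geq(\alpha_k\beta_m+\alpha_m\beta_k)x_ix_j$. Therefore
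\begin{equation}
 W_E(x)=\frac{x_ix_j}{|p_{ij}|},\qquad
 Y_E(x)^{-d}=|p_{ij}|^d\prod_{k\neq i,j}\left(\frac{\alpha_k}{x_j}+\frac{\beta_k}{x_i}\right).
\label{eq:explicit}
\end{equation}
The last expression is a non-negative combination of convex functions $x_i^{-s}x_j^{-t}$ with $s,t\geq0$.

(ii) Let $x_1\leq\dots\leq x_n$, say. Some $p_{1j}$ is non-zero, so $W_E(x)\leq x_1x_n$, while $N(x)\geq x_1x_n^{1/d}$.

(iii) Such a basis exists because $E$ meets $\R^n_{>0}$. For $x=sb+x_ke_k$ we have $W_E(x)=sx_k$ and $N(x)^d=s^dx_k\prod_{j\neq k}b_j$.
\end{proof}

For $A\in\R^n_{>0}$ let $\rho_A(E)$ be the covering radius of the lattice $E^\perp\cap\Z^n$ in $E^\perp$ with respect to the norm $\max_iA_i|m_i|$. We put $f(a)=\frob(a)+|a|_1$.

\begin{lemma}
Let $a\in\Z^n_{>0}$ be primitive.
\begin{enumerate}
\item[(i)] Every plane $E\ni a$ satisfies $W_E(a)\leq f(a)\leq W_E(a)+n\,\rho_a(E)$.
\item[(ii)] If $E\neq E'$ are planes containing $a$, then $W_{E'}(a)\leq n\,\rho_a(E)$.
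\item[(iii)] Some plane $E\ni a$ satisfies $f(a)\leq c_nW_E(a)$, where $c_n\geq1$ depends only on $n$.
\end{enumerate}
\label{lem:geometry}
\end{lemma}
\begin{proof}
Let $\Lambda=a^\perp\cap\Z^n$ and $S=\{x\in\R^n_{\geq0}:\langle a,x\rangle=1\}$. Kannan \cite{Kannan} showed that $f(a)$ is the least $r$ such that every translate of $rS$ lying in $a^\perp$ meets $\Lambda$. (His formulation is obtained by deleting the last coordinate.) The dual lattice of $\Lambda$ is $\Z^n/\Z a$. Its pairs $\pm y$ of primitive vectors correspond bijectively to the planes $E\ni a$, with $a,y$ a basis of $E\cap\Z^n$. The width of $S$ in direction $y$ is
\begin{equation}
 w_a(y)=\max_i\frac{y_i}{a_i}-\min_i\frac{y_i}{a_i}=\frac1{W_E(a)}.
\label{eq:width}
\end{equation}
So (iii) is the flatness theorem.

For (i) write $W=W_E(a)$ and $\rho=\rho_a(E)$. If $r<W$, then a translate of $rS$ fits into $\{x\in a^\perp:0<\langle y,x\rangle<1\}$, and so $f(a)\geq W$. Now let $r=W+n\rho$ and $\xi+rS\subset a^\perp$. Put $o=\rho\,(1/a_1,\dots,1/a_n)$. The simplex $\xi+o+WS\subset a^\perp$ has width $1$ in direction $y$, so it contains a point $\xi'$ with $\langle y,\xi'\rangle\in\Z$. Since $\langle y,\Lambda\rangle=\Z$, we have $\xi'\in\Lambda+E^\perp$. Hence there is an $m\in\Lambda$ with $a_i|m_i-\xi_i'|\leq\rho$ for all $i$. Then $m-\xi\in\R^n_{\geq0}$, that is, $m\in\xi+rS$.

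For (ii) let $y'$ correspond to $E'$. As $y'\notin E$, there is a $\xi\in E^\perp$ with $\langle y',\xi\rangle=1/2$. Choose $m\in E^\perp\cap\Z^n$ with $a_i|\xi_i-m_i|\leq\rho$ for all $i$, and $s\in\R$ with $|y_i'/a_i-s|\leq w_a(y')/2$ for all $i$. Then
\begin{equation*}
 \tfrac12\leq|\langle y',\xi-m\rangle|=|\langle y'-sa,\xi-m\rangle|\leq\tfrac12\,n\rho\,w_a(y').\qedhere
\end{equation*}
\end{proof}

\section{Counting planes}
For $A\in\R^n_{>0}$ let
\begin{equation*}
 B(A)=\prod_{j=1}^n[A_j,2A_j),\qquad P=A_1\cdots A_n,\qquad
 \delta_A(E)=\max_{i,j}\frac{|p_{ij}|}{A_iA_j}.
\end{equation*}
The projection of $E$ to the coordinates $x_i,x_j$ multiplies $\area_E$ by $|p_{ij}|$. Hence, for $x\in E\cap B(A)$,
\begin{equation}
 \delta_A(E)\leq\frac4{W_E(x)},\qquad
 \area_E\Big(E\cap\prod_j[0,2A_j]\Big)\leq\frac4{\delta_A(E)}.
\label{eq:delta}
\end{equation}
Let $\cP(A,\eta)$ be the set of planes which meet $B(A)$ and satisfy $\delta_A(E)\leq\eta$.

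\begin{theorem}
Let $0<A_1\leq\dots\leq A_n$, $\sigma=A_{n-1}/A_n$ and $\eta>0$. Then
\begin{align}
 \#\cP(A,\eta)&\ll\eta^nPA_1A_n^d,\label{eq:P1}\\
 \#\{E\in\cP(A,\eta):e_n\notin E\}&\ll\eta^nPA_1A_n^d\,\sigma,\label{eq:P2}\\
 \sum_{E\in\cP(A,\eta)}\rho_A(E)&\ll\eta^{n+1/\ell}PA_1^{d/\ell}A_n^{n+1/\ell}\,\sigma^{1/2}.\label{eq:P3}
\end{align}
\label{thm:planes}
\end{theorem}

The proof uses two averages of covering radii in the maximum norm. For an integer $g\geq1$ and $v\in(\Z/g\Z)^\ell$, let $\rho(g,v)$ be the covering radius of
\begin{equation*}
 L(g,v)=\{k\in\Z^\ell:\langle v,k\rangle\equiv0\bmod g\}.
\end{equation*}
For primitive $z\in\Z^d$, let $\rho(z)$ be the covering radius of $\Lambda_z=z^\perp\cap\Z^d$ in $z^\perp$.

\begin{lemma}
\begin{enumerate}
\item[(i)] $\sum_v\rho(g,v)\ll g^{\ell+1/\ell}$.
\item[(ii)] Let $Z\geq1$ and $0<\sigma\leq1$. If $\mathcal Z$ is a set of $O(\sigma Z^d)$ primitive vectors in $[-Z,Z]^d$, then $\sum_{z\in\mathcal Z}\rho(z)\ll\sigma^{1/2}Z^{d+1/\ell}$.
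\end{enumerate}
\label{lem:average}
\end{lemma}
\begin{proof}
For $\ell=1$ it suffices to note that $\rho(g,v)\leq g$ and $\rho(z)\leq Z$. Let $\ell\geq2$. The dual lattice of $L(g,v)$ is $\Z^\ell+\Z v/g$. A non-zero dual vector of norm at most $\tau<1$ is congruent to $jv/g$ modulo $\Z^\ell$ for some $1\leq j<g$. Fix $j$ and put $q=g/\gcd(j,g)$. As $v$ varies, $jv/g$ is uniformly distributed in $q^{-1}\Z^\ell/\Z^\ell$, and $q^{-1}\Z^\ell$ has at most $(3\tau q)^\ell$ non-zero vectors of norm at most $\tau$. Summing over $j$, we find that at most $g^{\ell+1}(3\tau)^\ell$ vectors $v$ admit a non-zero dual vector of norm at most $\tau$. For $\tau\geq1$ this is trivial. By the flatness theorem,
\begin{equation}
 \#\{v:\rho(g,v)>s\}\ll g^{\ell+1}s^{-\ell}\qquad(s>0).
\label{eq:weak}
\end{equation}
Integrating $\min(g^\ell,g^{\ell+1}s^{-\ell})$ over $s$ gives (i).

For (ii), let $g=|z_k|=|z|_\infty$ and let $v$ consist of the other coordinates of $z$ modulo $g$. Deleting the $k$th coordinate maps $\Lambda_z$ bijectively onto $L(g,v)$ and changes norms on $z^\perp$ by a factor of at most $\ell$. Each triple $(k,g,v)$ comes from $O(1)$ vectors $z$. Summing \eqref{eq:weak} over $g\leq Z$, we see that $\rho(z)>s$ for $O(Z^{d+1}s^{-\ell})$ vectors $z\in\mathcal Z$. Thus
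\begin{equation*}
 \sum_{z\in\mathcal Z}\rho(z)\ll Z^d\int_0^\infty\min(\sigma,Zs^{-\ell})\dd s\ll\sigma^{1-1/\ell}Z^{d+1/\ell}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
We index the coordinates of $\R^d$ by $2,\dots,n$. For $E\in\cP(A,\eta)$, the lattice $E\cap\Z^n$ has a basis $(0,z),(g,b)$ with $g\geq1$, $b\in\Z^d$ and $z\in\Z^d$ primitive. The plane is determined by $z$, $g$ and the class of $b$ modulo $\Z z$. Since $|p_{1j}|=g|z_j|$, we have
\begin{equation}
 g\,t\leq\eta A_1,\qquad\text{where }\ t=t(z)=\max_{j\geq2}|z_j|/A_j.
\label{eq:gt}
\end{equation}

First we fix $z$. Let $\rho_A(z)$ be the covering radius of $\Lambda_z$ in the norm $\max_{j\geq2}A_j|m_j|$. The last successive minimum of $\Lambda_z$ is at most $2\rho_A(z)$, so we can fix a basis $m^{(1)},\dots,m^{(\ell)}$ of $\Lambda_z$ whose members have norm $O(\rho_A(z))$. The map $b\mapsto(\langle b,m^{(i)}\rangle)_i$ is an isomorphism of $\Z^d/\Z z$ onto $\Z^\ell$. Let $v\in(\Z/g\Z)^\ell$ be the image of $b$, reduced modulo $g$.

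Deleting the first coordinate maps $E^\perp$ bijectively onto $z^\perp$, and it maps $E^\perp\cap\Z^n$ onto $\{\sum_ik_im^{(i)}:k\in L(g,v)\}$. Every $m\in E^\perp$ is orthogonal to a point of $B(A)$, so $A_1|m_1|\leq2\sum_{j\geq2}A_j|m_j|$. Consequently
\begin{equation}
 \rho_A(E)\ll\rho_A(z)\,\rho(g,v).
\label{eq:product}
\end{equation}

We claim that $O(tPA_1^{-d})$ planes in $\cP(A,\eta)$ have given $z$, $g$ and $v$. The vector $v$ determines $b$ modulo $g\Z^d+\Z z$. So we may choose $b$ such that $w=b/g$ lies in a fixed coset of $\Z^d$. Let $k$ be an index with $|z_k|=tA_k$. Adding a multiple of $z$ to $w$, we may also assume that $0\leq w_k<|z_k|$, which leaves $|z_k|$ possibilities for $w_k$. If $x\in E\cap B(A)$, then $w\in\xi+\R z$ with $\xi_j=x_j/x_1\in[0,2A_j/A_1]$. Therefore, for $j\neq k$,
\begin{equation*}
 \left|w_j-w_k\frac{z_j}{z_k}\right|=\left|\xi_j-\xi_k\frac{z_j}{z_k}\right|\leq4\,\frac{A_j}{A_1}.
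\end{equation*}
As $A_j\geq A_1$, this leaves at most $9A_j/A_1$ possibilities for $w_j$. The total is $O(tA_k\prod_{j\neq1,k}(A_j/A_1))=O(tPA_1^{-d})$, as claimed.

Now we sum over $v$ and over $g\leq\eta A_1/t$, using \eqref{eq:product} and Lemma \ref{lem:average}(i). The planes in $\cP(A,\eta)$ with a given $z$ satisfy
\begin{equation}
 \sum_E1\ll P\eta^d\,t^{-\ell},\qquad
 \sum_E\rho_A(E)\ll P\eta^{d+1/\ell}A_1^{1/\ell}\,t^{-\ell-1/\ell}\rho_A(z).
\label{eq:fixedz}
\end{equation}

It remains to sum over $z$. We have $e_n\in E$ if and only if $(0,z)=\pm e_n$. In this case $t=1/A_n$ and $\rho_A(z)\leq A_{n-1}$, and \eqref{eq:gt} forces $\eta A_1A_n\geq1$. Multiplying the bounds in \eqref{eq:fixedz} by $\eta A_1A_n$, we see that these planes contribute no more than is allowed in \eqref{eq:P1} and \eqref{eq:P3}.

All other $z$ satisfy $1/A_{n-1}\leq t\leq\eta A_1$. We group them according to $\tau/2<t\leq\tau$, where $\tau=2^{-i}\eta A_1$, $i\geq0$. A non-empty group has $\tau A_{n-1}\geq1$. It lies in $[-Z,Z]^d$ with $Z=\tau A_n\geq1$, and its size is
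\begin{equation*}
 \ll(\tau A_{n-1})^\ell\,\tau A_n\leq\sigma Z^d.
\end{equation*}
Since $\rho_A(z)\leq A_n\rho(z)$, Lemma \ref{lem:average}(ii) and \eqref{eq:fixedz} bound the contributions of this group to the two sums by constant multiples of
\begin{equation*}
 P\eta^dA_n^d\,\sigma\,\tau\qquad\text{and}\qquad
 P\eta^{d+1/\ell}A_1^{1/\ell}A_n^{n+1/\ell}\,\sigma^{1/2}\,\tau.
\end{equation*}
The values of $\tau$ add up to at most $2\eta A_1$, and $1+1/\ell=d/\ell$. This proves all three estimates.
\end{proof}

We record the form in which the theorem will be applied. Let
\begin{equation*}
 Q=A_1^dA_n/P\leq A_1/A_{n-1}.
\end{equation*}
For $\eta\asymp1/(DP^{1/d})$ with $D>0$, the right hand sides of \eqref{eq:P1} and \eqref{eq:P3} are of order
\begin{equation}
 D^{-n}A_n^{d-1/d}Q^{1/d}\qquad\text{and}\qquad D^{-n-1/\ell}A_n^nQ^{1/\ell}\sigma^{1/2},
\label{eq:normalized}
\end{equation}
respectively. Call $A$ {\em dyadic} if $A_1\leq\dots\leq A_n$ and all $A_j$ belong to $\{2^i:i\in\Z\}$. Up to permutations of the coordinates, the boxes $B(A)$ with dyadic $A$ cover $\R^n_{>0}$. For fixed $A_{n-1}$ and $A_n$, the sum of $Q^{1/d}$ over the remaining entries is at most $\sum_{i\geq0}(i+1)^n2^{-i/d}\ll1$. Hence, for $1\leq\beta\leq n$ and sums over dyadic $A$,
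\begin{equation}
 \sum_{A_n\leq T}A_n^\beta Q^{1/d}\sigma^{1/2}\ll T^\beta,\qquad
 \sum_{1\leq A_1,\ A_n\leq T}A_n^\beta Q^{1/d}\ll T^\beta\log(2T)
\label{eq:dyadic}
\end{equation}
for all $T\geq1$.

Finally, \eqref{eq:P1} and \eqref{eq:P3} hold for every $\eta>0$, and the exponents of $\eta$ exceed $1$. Splitting into the ranges $2^{-i-1}\eta<\delta_A(E)\leq2^{-i}\eta$ gives
\begin{equation}
 \text{\eqref{eq:P1} and \eqref{eq:P3} remain true if each $E$ has the extra weight $\eta/\delta_A(E)$.}
\label{eq:weight}
\end{equation}

\section{The function $\Theta$}
Let
\begin{equation*}
 K_E(\lambda)=\{x\in E\cap(0,1]^n:Y_E(x)\geq\lambda\},\qquad
 \Phi(\lambda)=\sum_E\area_EK_E(\lambda),
\end{equation*}
so that $\Theta(\lambda)=\zeta(n)\zeta(2)^{-1}\lambda^d\Phi(\lambda)$. By Lemma \ref{lem:Y}, the sets $K_E(\lambda)$ are convex, and they are empty for $\lambda>1$.

\begin{lemma}
For $\lambda>0$ there are $O(\lambda^{-n})$ planes with $K_E(\lambda)\neq\emptyset$, and $\Theta(\lambda)\ll1$.
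\label{lem:finite}
\end{lemma}
\begin{proof}
If $K_E(\lambda)$ meets $B(A)$, then $|A|_\infty\leq1$, and $E\in\cP(A,\eta)$ with $\eta=4/(\lambda P^{1/d})$ by \eqref{eq:delta}. By symmetry we only need to sum over dyadic $A$. By \eqref{eq:P2}, \eqref{eq:normalized} and \eqref{eq:dyadic}, the number of such planes that contain no unit vector is
\begin{equation*}
 \ll\lambda^{-n}\sum_{A_n\leq1}A_n^{d-1/d}Q^{1/d}\sigma\ll\lambda^{-n}.
\end{equation*}
If $e_k\in E$ and $K_E(\lambda)\neq\emptyset$, then the vector $b$ of Lemma \ref{lem:Y}(iii) satisfies $\prod_{j\neq k}b_j\leq\lambda^{-d}$. The number of such $b$ is at most $\sum_b(\lambda^{-d}/\prod_{j\neq k}b_j)^{n/d}\ll\lambda^{-n}$. Lastly, \eqref{eq:delta} and \eqref{eq:weight} give
\begin{equation*}
 \Phi(\lambda)\ll\sum_{A_n\leq1}\eta^dPA_1A_n^d\ll\lambda^{-d}\sum_{A_n\leq1}P^{1/n}\ll\lambda^{-d}.\qedhere
\end{equation*}
\end{proof}

For $a\in G(T)$ and $D>0$, let $M_D(a)$ be the number of planes $E\ni a$ with $Y_E(a)\geq D$.

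\begin{lemma}
For $T\geq2$, $D>0$ and $\lambda=D\,T^{-\ell/d}$,
\begin{equation*}
 \mathbb{E}(M_D)=\Theta(\lambda)\,D^{-d}+O\big(D^{-n}T^{-1/d}\log T\big).
\end{equation*}
\label{lem:pairs}
\end{lemma}
\begin{proof}
For $\lambda>1$ both $M_D$ and $\Theta(\lambda)$ vanish, so let $\lambda\leq1$. By homogeneity, the vectors $a\in G(T)\cap E$ with $Y_E(a)\geq D$ are the primitive points of the lattice $E\cap\Z^n$ in $T\,K_E(\lambda)$. We count them by \eqref{eq:countprim}, with the maximum norm, $\nu=1$ and $r=T$. Lemma \ref{lem:finite} then gives
\begin{equation*}
 \sum_{a\in G(T)}M_D(a)=\frac{T^2\,\Phi(\lambda)}{\zeta(2)}+O(\lambda^{-n}T\log T).
\end{equation*}
Now divide by $\#G(T)=\zeta(n)^{-1}T^n(1+O(1/T))$. We have $\lambda^{-d}T^{2-n}=D^{-d}$ and $\lambda^{-n}T^{1-n}=D^{-n}T^{-1/d}$. The additional error $O(D^{-d}/T)$ is admissible since $\lambda\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
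By homogeneity the level sets of $Y_E$ have area zero. The sum defining $\Phi$ is locally finite, so $\Theta$ is continuous on $(0,\infty)$, and hence vanishes on $[1,\infty)$. On the plane spanned by $e_k$ and $(1,\dots,1)$ we have $Y_E(x)=x_k^{\ell/d}$. These $n$ planes give
\begin{equation}
 \Phi(\lambda)\geq n\,(1-\lambda^{d/\ell})\qquad(0<\lambda\leq1).
\label{eq:lower}
\end{equation}
So $\Theta(\lambda)\gg1-\lambda$ will follow from the behaviour of $\Theta$ near $0$. To find this behaviour, we compute $\mathbb{E}(M_D)$ in a second way for small $D$.

Let $Y^*(a)=\max_{E\ni a}Y_E(a)$. By Lemmas \ref{lem:finite} and \ref{lem:pairs}, $\prob(Y^*\geq s)\leq\mathbb{E}(M_s)\ll s^{-d}$ for $s\geq1$. Therefore, uniformly in $T$,
\begin{equation}
 \mathbb{E}\big((Y^*)^{\ell+1/2}\big)\ll1.
\label{eq:moment}
\end{equation}
For $a\in G(T)$ consider the linear map
\begin{equation*}
 y\mapsto\xi=N(a)\left(\frac{y_j}{a_j}-\frac{y_1}{a_1}\right)_{j=2,\dots,n}.
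\end{equation*}
It identifies $\Z^n/\Z a$ with a lattice $L_a\subset\R^d$. The images of $e_2,\dots,e_n$ span a sublattice of determinant $a_1$ and of index $a_1$, so $\det L_a=1$. Moreover, $N(a)w_a(y)$ becomes the norm $\max(0,\xi_2,\dots,\xi_n)-\min(0,\xi_2,\dots,\xi_n)$. Its unit ball is the sum of $[0,1]^d$ and the segment from $0$ to $-(1,\dots,1)$, and has volume $n$.

By \eqref{eq:width}, $2M_D(a)$ is the number of primitive points of $L_a$ of norm at most $1/D$, and the shortest non-zero vector of $L_a$ has norm $1/Y^*(a)$. By Minkowski's theorem, $Y^*(a)\gg1$. So for all sufficiently small $D$, \eqref{eq:countprim} gives
\begin{equation*}
 M_D(a)=\frac{n}{2\zeta(d)}D^{-d}+O\big((Y^*(a)/D)^{\ell}\log(2Y^*(a)/D)\big).
\end{equation*}
We average this using \eqref{eq:moment} and compare with Lemma \ref{lem:pairs}. The result is
\begin{equation*}
 \Theta(D\,T^{-\ell/d})=\frac{n}{2\zeta(d)}+O\big(D\log(1/D)+D^{-1}T^{-1/d}\log T\big).
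\end{equation*}
For $T=D^{-2d}$ the argument of $\Theta$ is $D^{2n-3}$ and the error is $O(D\log(1/D))$. This proves the formula for small $\lambda$. For the other $\lambda<1$ it holds because $\Theta$ is bounded.
\end{proof}

\begin{remark}
For $n=3$ every plane has an equation $\alpha x_i+\beta x_j=\gamma x_k$ with $\{i,j,k\}=\{1,2,3\}$ and coprime integers $\alpha,\gamma\geq1$, $\beta\geq0$. By \eqref{eq:explicit}, $Y_E(x)^{-2}=\gamma(\alpha/x_j+\beta/x_i)$. This is at least $2$ on $(0,1]^3$ unless $(\alpha,\beta,\gamma)=(1,0,1)$. Hence
\begin{equation*}
 \Theta(\lambda)=\frac{18\,\zeta(3)}{\pi^2}\,\lambda^2(1-\lambda^2)\qquad\text{for }1/\sqrt2\leq\lambda\leq1.
\end{equation*}
\end{remark}

\section{Proof of Theorem \ref{thm:main} and Corollaries \ref{cor:uniform} and \ref{cor:moments}}
In view of Lemma \ref{lem:pairs}, we have to compare $M_D$ with the indicator function of the event $X_T\geq D$. For $a\in G(T)$ and a plane $E\ni a$, put $R=n\rho_a(E)+|a|_1$. By Lemma \ref{lem:geometry}(i),
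\begin{equation}
 |\frob(a)-W_E(a)|\leq R.
\label{eq:close}
\end{equation}
We call the pair $(a,E)$ {\em exceptional} if $Y_E(a)\geq D/c_n$ and at least one of the inequalities
\begin{equation*}
 |W_E(a)-DN(a)|\leq R,\qquad DN(a)\leq R
\end{equation*}
holds.

If $M_D(a)\geq2$, then all $M_D(a)$ planes with $Y_E(a)\geq D$ form exceptional pairs with $a$, by Lemma \ref{lem:geometry}(ii). Suppose, on the other hand, that $a$ belongs to no exceptional pair. Then $M_D(a)\leq1$. Moreover, by \eqref{eq:close}, for each plane $E\ni a$ with $Y_E(a)\geq D/c_n$ the numbers $\frob(a)$ and $W_E(a)$ lie on the same side of $DN(a)$. If $X_T(a)\geq D$, then such a plane exists by Lemma \ref{lem:geometry}(iii). So $X_T(a)\geq D$ holds if and only if $M_D(a)=1$. Altogether,
\begin{equation}
 \Big|\#\{a\in G(T):X_T(a)\geq D\}-\sum_{a\in G(T)}M_D(a)\Big|\leq\#\{\text{exceptional pairs}\}.
\label{eq:compare}
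\end{equation}

We count the exceptional pairs with $a\in B(A)$, where $A$ is dyadic, $A_1\geq1$ and $A_n\leq T$. Put $\eta=1/(DP^{1/d})$, so that $DN(a)\geq1/\eta$. By \eqref{eq:delta}, the plane of such a pair belongs to $\cP(A,4c_n\eta)$. Fix such a plane $E$. Since $\rho_a(E)\leq2\rho_A(E)$, we have
\begin{equation*}
 \frac{R}{DN(a)}\leq\varepsilon:=2n\,\eta\,(\rho_A(E)+A_n).
\end{equation*}
We claim that the number of $a\in B(A)$ for which $(a,E)$ is exceptional is
\begin{equation}
 \ll\frac{\varepsilon}{\delta_A(E)}+A_n.
\label{eq:shell}
\end{equation}
If $\varepsilon>1/2$, then by \eqref{eq:count} and \eqref{eq:delta} this bounds the number of all integral points in $E\cap B(A)$. If $\varepsilon\leq1/2$, then the vectors in question lie in
\begin{equation*}
 U=\{x\in E\cap B(A):(1-\varepsilon)D\leq Y_E(x)\leq(1+\varepsilon)D\}.
\end{equation*}
By Lemma \ref{lem:Y}(i), $U$ is the difference of two nested convex subsets of $B(A)$. So \eqref{eq:count} shows that it contains $\area_EU+O(A_n)$ integral points. Since $Y_E$ is homogeneous of degree $\ell/d$, each ray from the origin meets $U$ in an interval, possibly empty, whose endpoints have ratio $1+O(\varepsilon)$. In polar coordinates this gives
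\begin{equation*}
 \area_EU\ll\varepsilon\,\area_E\Big(E\cap\prod_j[0,2A_j]\Big)\leq\frac{4\varepsilon}{\delta_A(E)},
\end{equation*}
and \eqref{eq:shell} follows.

We sum \eqref{eq:shell} over $\cP(A,4c_n\eta)$, using Theorem \ref{thm:planes}, \eqref{eq:weight} and \eqref{eq:normalized}. The number of exceptional pairs with $a\in B(A)$ is then
\begin{equation*}
 \ll D^{-n-1/\ell}A_n^nQ^{1/\ell}\sigma^{1/2}+D^{-n}A_n^{n-1/d}Q^{1/d}.
\end{equation*}
As $Q\leq1$, we have $Q^{1/\ell}\leq Q^{1/d}$. By \eqref{eq:dyadic} and symmetry, the total number of exceptional pairs is therefore
\begin{equation*}
 \ll T^n\big(D^{-n-1/\ell}+D^{-n}T^{-1/d}\log T\big).
\end{equation*}
Together with \eqref{eq:compare} and Lemma \ref{lem:pairs}, this proves Theorem \ref{thm:main}.

\begin{remark}
The only properties of $\frob$ used above are \eqref{eq:close} and $\frob\leq f$. So Theorem \ref{thm:main} also holds, with the same function $\Theta$, for the variant $f(a)=\frob(a)+|a|_1$ considered in \cite{Str}.
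\end{remark}

Next we prove Corollary \ref{cor:uniform}. Letting $T\to\infty$ in Theorem \ref{thm:main} gives $\Psi(D)=\Theta(0)D^{-d}(1+O(D^{-d/\ell}))$ for $D\geq1$, in accordance with \eqref{eq:strom}. In particular $\Psi$ is positive. Fix a large $D_0$. On $(0,D_0]$ the convergence in \eqref{eq:marklof} is uniform, by monotonicity and continuity, and $\Theta(\lambda)\to\Theta(0)$ uniformly. For $D>D_0$, Theorem \ref{thm:profile} shows that the ratio of the error term to the main term in Theorem \ref{thm:main} is
\begin{equation*}
 \ll\frac{D^{-d/\ell}+D^{-1}T^{-1/d}\log T}{1-\lambda}.
\end{equation*}
This is $O(1/D_0)$ if $\lambda\leq1/2$. If $\lambda>1/2$, it is $O((\log T)/(T(1-\lambda)))=O(1/\omega(T))$. Since $D_0$ is arbitrary, Corollary \ref{cor:uniform} follows.

For Corollary \ref{cor:moments} put $\tau=T^{\ell/d}$. The variable $X_T$ is negative only if some $a_i=1$. This has probability $O(1/T)$, and then $|X_T|\leq1$. Hence
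\begin{equation*}
 \mathbb{E}(|X_T|^p)=p\int_0^\infty D^{p-1}\prob(X_T\geq D)\dd D+O(1/T).
\end{equation*}
For $D\geq1$ write $\prob(X_T\geq D)=\Theta(D/\tau)D^{-d}+\Delta_T(D)$. Then $\Delta_T(D)\ll D^{-n}$ by Theorem \ref{thm:main}, and $\Delta_T(D)=0$ for $D\geq\tau$. For $p<d$ the assertion follows from \eqref{eq:marklof} by dominated convergence. For $p\geq d$ the main term contributes
\begin{equation}
 p\int_1^\tau D^{p-n}\,\Theta(D/\tau)\dd D=p\,\tau^{p-d}\int_{1/\tau}^1\lambda^{p-n}\,\Theta(\lambda)\dd\lambda.
\label{eq:mainmoment}
\end{equation}
If $p>d$, the remaining terms are bounded by a multiple of $1+\int_1^\tau D^{p-1-n}\dd D=o(\tau^{p-d})$. If $p=d$, they converge by dominated convergence, because $D^{d-1}\Delta_T(D)\ll D^{-2}$. By Theorem \ref{thm:profile}, \eqref{eq:mainmoment} is in this case equal to
\begin{equation*}
 \ell\,\Theta(0)\log T+d\int_0^1\frac{\Theta(\lambda)-\Theta(0)}{\lambda}\dd\lambda+o(1),
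\end{equation*}
where the integral converges. This proves Corollary \ref{cor:moments}.

We finish with the sharpness of the second error term. For $D\sim T^{\ell/d}$, the two error terms in Theorem \ref{thm:main} have the orders $T^{-d}$ and $T^{-d}\log T$.

\begin{proposition}
There is a sequence of pairs $(T,D)$ with $T\to\infty$ and $D\sim T^{\ell/d}$ along which
\begin{equation*}
 \Theta(\lambda)\,D^{-d}-\prob(X_T\geq D)\gg T^{-d}\log T.
\end{equation*}
\label{prop:sharp}
\end{proposition}
\begin{proof}
Let $H$ be a large integer, let $T$ be an integer with $H^2\leq T<2H^2$, and let $D=(T-H)^{\ell/d}$. Suppose that $a\in G(T)$ satisfies $X_T(a)\geq D$, and order its entries increasingly.

Erd\H{o}s and Graham \cite{EG} proved that $\frob(b)\leq2b_{k-1}\lfloor b_k/k\rfloor-b_k$ for primitive $b$ with $b_1<\dots<b_k$. If $a$ had at least three distinct entries, this bound and \eqref{eq:schur} would give
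\begin{equation*}
 \frob(a)\leq a_n\min\left(a_1,\tfrac23a_{n-1}\right)\leq a_n\,a_1^{\ell/d}\left(\tfrac23a_{n-1}\right)^{1/d},
\end{equation*}
and so $X_T(a)\leq(2/3)^{1/d}T^{\ell/d}<D$. Thus $a$ has exactly two distinct entries $s,t$, and $\frob(a)=st-s-t$ by Sylvester's formula.

If both occur at least twice, then $X_T(a)\leq s^\alpha t^\beta$ with $\alpha,\beta\geq1/d$ and $\alpha+\beta=\ell/d$. This forces $s,t\geq T-\ell H$, which leaves $O(T)$ vectors. Otherwise $t$, say, occurs once, and $X_T(a)\leq t^{\ell/d}(1-1/s)$. Then $t=T-H+j$ with $1\leq j\leq H$, and $1-1/s\geq(1-j/t)^{\ell/d}\geq1-j/t$. Hence $s\geq T/(2j)$. An interval of length $x$ contains $x\varphi(t)/t+O(t^{1/4})$ integers coprime to $t$, where $\varphi$ is Euler's function. Taking all orderings into account, we obtain
\begin{equation*}
 \frac1T\,\#\{a\in G(T):X_T(a)\geq D\}\leq n\sum_{j=1}^H\left(1-\frac1{2j}\right)\frac{\varphi(T-H+j)}{T-H+j}+O(1).
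\end{equation*}
Since $\sum_{t\leq x}\varphi(t)/t=x/\zeta(2)+O(\log x)$, the average of the right hand side over $H^2\leq T<2H^2$ is $n\,\zeta(2)^{-1}(H-\frac12\log H)+O(1)$. Choose a $T$ for which it does not exceed this average. On the other hand, $1-\lambda^{d/\ell}=H/T$, so \eqref{eq:lower} gives
\begin{equation*}
 \frac1T\,\#G(T)\,\Theta(\lambda)D^{-d}=\frac{T\,\Phi(\lambda)}{\zeta(2)}\,(1+O(1/T))\geq\frac{nH}{\zeta(2)}+O(1).
\end{equation*}
Subtracting, and dividing by $\#G(T)/T\asymp T^d$, we get the assertion.
\end{proof}

\end{document}
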